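# On the Classical Cost of Exact and Approximate Simulation of Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract**—Two parties who hold classical descriptions of a quantum state and of a measurement can reproduce the measurement statistics by exchanging classical bits. For $n$ qubits, and likewise for $n$ Bell pairs, the known bounds on the expected number of bits needed for exact simulation were $\Omega(2^n)$ and $O(n2^n)$. In this paper, we show that the cost is $n2^n+O(2^n)$. The lower bound allows interaction, unlimited shared randomness and amortization over many copies. The upper bound uses a single message and no shared randomness. We then allow a total variation error $\epsilon$ and show that the cost is $(1+o(1))\,2^n\log_2\min\{2^n,\log_2(1/\epsilon)\}$ as the minimum tends to infinity. The proofs adapt two ideas from Yu and Tan's study of exact common information, namely type overflow and mixture decomposition.

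## I. Introduction

How many classical bits does it take to replace $n$ qubits? Suppose that Alice knows a state of dimension $d=2^n$ and Bob knows a measurement. Using classical communication only, they want Bob to output an outcome distributed according to the Born rule. In a companion problem, each party knows a measurement, and they want to reproduce the statistics of $n$ shared Bell pairs.

For $n=1$, a constant number of bits suffices [1]–[3]. For general $n$, Brassard, Cleve and Tapp [1] proved a lower bound of $\Omega(2^n)$. Massar, Bacon, Cerf and Cleve [4] gave an interactive protocol that is exact and uses $O(n2^n)$ bits on average. This left a gap of a factor $n$.

Later work strengthened the lower bound without changing its order. Montina [5] obtained $0.293\cdot 2^n$ for one-way protocols. Montanaro [6] proved that $\Omega(2^n)$ bits are needed even with interaction and a small constant error. That bound is tight for constant error, since Alice can send a point of a net of the sphere. Montina and Wolf [7] derived the bound $n2^{n-1}$ from two unproved hypotheses. We know of no earlier unconditional lower bound on the expected cost that grows faster than $2^n$.

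Any such bound must distinguish exact from approximate simulation. Yu and Tan [8] found a distinction of this kind for classical sources. They showed that the exact common information of Kumar, Li and El Gamal [9] can exceed Wyner's common information [10]. A distributed code writes its target as a mixture of product distributions, and a product distribution that covers typical pairs also charges atypical ones. An approximate code can ignore this *type overflow*, while an exact code cannot. In the other direction, an approximation that is pointwise dominated by the target can be completed to an exact code by *mixture decomposition*.

In this paper, we use these two ideas to close the gap, including the leading constant. Table I summarizes the results.

**Table I.** Expected cost in bits, with $d=2^n$ and $\kappa=\min\{d,\log(1/\epsilon)\}$.

| Simulation | Earlier lower bound | Earlier upper bound | This paper |
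|---|---|---|---|
| Exact | $\Omega(d)$ [1], [6] | $O(d\log d)$ [4] | $d\log d+O(d)$ |
| Small error $\epsilon$ | $\Omega(d)$ [6] | $O(d\log\min\{d,1/\epsilon\})$ ([4] or a net) | $(1+o(1))\,d\log\kappa$ |

### A. Main Contributions

- We determine the cost of exactly simulating quantum communication and entanglement in dimension $d$, up to an additive $O(d)$.
- We determine the leading term when an error $\epsilon$ is allowed. The cost grows doubly logarithmically in $1/\epsilon$ until $\epsilon\approx2^{-d}$, where it saturates.
- We show that the least information a hidden variable can carry about the quantum state, in a model reproducing the Born rule, is $d\log d+O(d)$.
- The main tool is an overflow lemma for inner products (Lemma 1).

Several ingredients of the proofs are borrowed. The Fourier estimate is a continuous relative of Lindsey's lemma [11], and Rao and Yehudayoff [12] proved related smoothness results on the Boolean cube. Conditioning on complementary parts of the two inputs is familiar from information complexity [13]. The interpolation step is a Remez-type inequality. Our protocol iterates the mixture decomposition of [8], [9] over dyadic cubes, as used in [4], [14], with geometric weights as in [15].

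### B. Notations

Logarithms are to base 2. The constants $c$ and $C$, and those implicit in $O(\cdot)$, are absolute. We write $[x]^+=\max\{x,0\}$, componentwise for vectors. The total variation (TV) distance is $|P-Q|$, and $D(P\|Q)$ is the relative entropy.

We identify $\mathbb C^d$ with $\mathbb R^{2d}$, denote its standard basis by $e_1,\dots,e_d$, and put $\langle x,y\rangle=\sum_i\bar x_iy_i$. The uniform distribution on the unit sphere of $\mathbb C^d$ is $\mu$. The Gaussian distribution with density $\pi^{-d}e^{-\|x\|^2}$ is $\gamma_d$. All spaces are standard Borel, and all maps are measurable.

## II. Problem Formulations

### A. Simulation of Communication and Entanglement

A measurement is a finite family of positive semidefinite matrices that sum to the identity. We consider two tasks.

In the *communication task*, Alice receives a density matrix $\rho$ on $\mathbb C^d$ and Bob receives a measurement $\{M_b\}$. Bob should output $b$ with probability $\operatorname{tr}(\rho M_b)$.

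In the *entanglement task*, both parties know a state $\omega$ on $\mathbb C^d\otimes\mathbb C^d$. They receive measurements $\{N_a\}$ and $\{M_b\}$, respectively. They should output $a$ and $b$ with joint probability $\operatorname{tr}(\omega(N_a\otimes M_b))$.

**Definition 1.** A *protocol* is a two-party communication protocol with private and shared randomness, both independent of the inputs. For each value of the shared randomness, it is described by a possibly infinite binary tree, so its transcripts form a prefix-free set. It is an *$\epsilon$-simulation* if, on every input, it stops almost surely and its output distribution is within TV distance $\epsilon$ of the target. Its *cost* is the supremum over inputs of the expected transcript length.

**Definition 2.** For either task, $T(d,\epsilon)$ is the infimum of the costs of $\epsilon$-simulations.

All our statements about $T(d,\epsilon)$ hold for both tasks. We also consider *amortized* protocols, which handle $N$ instances together and have error at most $\epsilon$ on each instance.

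### B. The Born Source

The *Born source* $\mathsf B_d$ is the distribution of a pair of unit vectors $(\Psi,\Phi)$ with density $d\,|\langle\psi,\phi\rangle|^2$ with respect to $\mu\otimes\mu$.

**Definition 3.** Let
$$
J(d,\epsilon):=\inf\ \mathbb E\big[D(P_{\Psi|W}\|\mu)+D(P_{\Phi|W}\|\mu)\big],\tag{1}
$$
where the infimum is over all Markov chains $\Psi\to W\to\Phi$ with $|P_{\Psi\Phi}-\mathsf B_d|\le\epsilon$.

## III. Main Results for Exact Simulation

### A. Characterization of the Cost

The achievability part of the following theorem is proved in Appendix A, and the converse part in Appendix C.

**Theorem 1 (Exact Simulation).** *For every $d\ge2$,*
$$
d\log d-Cd\ \le\ J(d,0)-2\log d\ \le\ T(d,0)\ \le\ d\log d+14d+3 .
$$
*In particular, the exact simulation of $n$ qubits, or of $n$ Bell pairs, costs $n2^n+O(2^n)$ bits.*

*Remark 1.* The lower bound uses only pure states (respectively, the maximally entangled state) and measurements in orthonormal bases. It also holds for the cost per instance of amortized protocols.

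*Remark 2.* The upper bound is attained by one message from Alice to Bob, without shared randomness. Hence interaction, shared randomness and amortization together save at most $O(d)$ bits.

### B. Overflow of Inner Products

The converse rests on the following lemma, which is proved in Appendix B.

**Lemma 1 (Overflow).** *There is a constant $c\in(0,1)$ with the following property. Let $d=m+m'$, where $m'\ge3$, and let $k$ be an integer with $1\le k\le m-3$. Let $X,Y$ be independent random vectors in $\mathbb C^d$ whose densities with respect to $\gamma_d$ are at most $\Lambda_1$ and $\Lambda_2$. Put $\Lambda=\Lambda_1\Lambda_2$. Suppose that $t>0$ satisfies*
$$
\mathbb P(|\langle X,Y\rangle|\le t)\ge\tfrac12\qquad\text{and}\qquad t^2\Lambda^{1/m}\le ckm .\tag{2}
$$
*Then, for all $0<r\le t$,*
$$
\mathbb P(|\langle X,Y\rangle|\le r)\ \ge\ \frac{r^2}{t^2}\left(c\min\Big\{1,\frac{m'}{t^2\Lambda^{1/m'}}\Big\}\right)^{k}.\tag{3}
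$$

The lemma has the following interpretation. The inner product plays the role of the joint type. A product distribution that is not too concentrated, and that charges the disc of radius $t$, overflows to the center of that disc with positive density.

The density of the Born source vanishes on orthogonal pairs, so no component of an exact mixture may overflow in this way. Typical components have $t^2=O(d)$. Taking $k$ and $m$ close to $d$, we see that (2) can fail only if $\log\Lambda\ge d\log d-O(d)$. The overflowing mass may be exponentially small, which is why a simulation with constant error escapes the bound.

### C. Common Informations of the Born Source

Wyner's common information $C_{\rm Wyner}$ and the common entropy $G$ are the infima of $I(\Psi\Phi;W)$ and $H(W)$, respectively, over Markov chains $\Psi\to W\to\Phi$ with the prescribed law of $(\Psi,\Phi)$. The exact common information lies between them [9].

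**Corollary 1.** *Both $C_{\rm Wyner}(\mathsf B_d)$ and $G(\mathsf B_d)$ equal $d\log d+O(d)$, although $I(\Psi;\Phi)\le1$.*

*Proof.* Under $\mathsf B_d$, the variable $S=|\langle\Psi,\Phi\rangle|^2$ has density
$$
d(d-1)\,s(1-s)^{d-2},\qquad 0\le s\le1,\tag{4}
$$
and mean $2/(d+1)$. Hence $I(\Psi;\Phi)=\mathbb E\log(dS)\le1$ by Jensen's inequality. For $\epsilon=0$, the objective in (1) equals $I(\Psi\Phi;W)+I(\Psi;\Phi)$, so Theorem 1 gives the lower bound.

For the upper bound, run the one-message protocol on $\Psi\sim\mu$ and an independent Haar-random basis. Let $W$ be the message and $\Phi$ the basis vector that Bob outputs. Then $\Psi\to W\to\Phi$ is a Markov chain, $(\Psi,\Phi)\sim\mathsf B_d$, and $H(W)$ is at most the cost. ∎

## IV. Extension to Approximate Simulation

The free parameter $k$ in Lemma 1 lets us treat nonzero errors. The following theorem is also proved in Appendices A and C.

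**Theorem 2 (Approximate Simulation).** *Let $d\ge2$, $0<\epsilon\le\frac14$ and $\kappa=\min\{d,\log(1/\epsilon)\}$. Then*
$$
d\log\kappa-4d\log\log\kappa-Cd\ \le\ J(d,\epsilon)-2\log d\ \le\ T(d,\epsilon)\ \le\ d\log\kappa+14d+3 .
$$

*Remark 3.* Remark 1 applies here as well. The upper bound uses one message and shared randomness.

For example, simulating $n$ qubits with error $2^{-n}$ costs $(1+o(1))\,2^n\log n$ bits on average. Exact simulation is more expensive by a factor of about $n/\log n$.

## V. Connection to Other Problems

- **Hidden-Variable Models**

A hidden-variable model maps each unit vector $\psi$ to a random variable $\Theta$. Given only $\Theta$ and an orthonormal basis, it generates an outcome, whose overall distribution must obey the Born rule. Montina [16] related the mutual information $I(\Psi;\Theta)$ of such models to the cost of simulation.

**Corollary 2.** *For $\Psi\sim\mu$, the infimum of $I(\Psi;\Theta)$ over all hidden-variable models is $d\log d+O(d)$.*

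*Proof.* For the upper bound, let $\Theta$ be the message in Theorem 1. For the lower bound, measure in the columns of an independent Haar unitary $V$. Let $B$ be the outcome, $\Phi=Ve_B$ and $W=(\Theta,B)$. This triple is feasible in (1) with $\epsilon=0$. By data processing, its objective is at most
$$
I(\Psi;W)+I(V;W)\le I(\Psi V;W)\le I(\Psi;\Theta)+\log d .
$$
The claim follows from Theorem 1. ∎

- **Measurements with Few Outcomes**

If Bob's measurements have at most $K$ outcomes, then $d\log K+14d+3$ bits suffice for exact simulation (Remark 4 in Appendix A). Thus a lower bound of the order proposed in [7] holds for complete measurements, but cannot hold for a bounded number of outcomes.

- **Protocols of Bounded Length**

A different question is whether the transcript length can be bounded with probability one, as it can for $d=2$ [2], [3]. We recall a recent announcement of a negative answer for $d\ge4$, which we have not been able to verify. We neither use nor claim that statement. Our results concern the expected length.

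## VI. Concluding Remarks

We showed that the exact classical simulation of $n$ qubits or $n$ Bell pairs costs $n2^n+O(2^n)$ bits, which closes the gap between [1] and [4]. We also found the leading term of the cost as a function of the allowed error. We have not determined the linear term in Theorem 1, and we do not know whether the term $4d\log\log\kappa$ in Theorem 2 can be removed.

## Appendix A: Proof of the Achievability Parts of Theorems 1 and 2

### A. Iterated Mixture Decomposition

Alice does not know Bob's measurement, so the mixture weights must not depend on it. The following lemma fixes them in advance.

**Lemma 2.** *Let $P$ be a distribution on a finite set. For $j\ge1$, let $L_j$ and $L'_j$ be nonnegative vectors with*
$$
L'_j\le P,\qquad \|L'_j\|_1\ge1-2^{-j},
$$
*and put $\eta_j=\|L_j-L_j'\|_1$. There are distributions $\xi_j$, each computed from $L_1,\dots,L_j$ alone, such that*
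$$
\Big|\sum_{j\ge1}2^{-j}\xi_j-P\Big|\le2\sum_{j\ge1}\eta_j .
$$

*Proof.* Put $Q_0=0$. Let $\xi_j$ be the normalization of $[L_j-Q_{j-1}]^+$, or the uniform distribution if this vector is zero. Put $Q_j=Q_{j-1}+2^{-j}\xi_j$.

Since $\|Q_{j-1}\|_1=1-2^{-j+1}$, we have $\|[L_j-Q_{j-1}]^+\|_1\ge2^{-j}-\eta_j$. Therefore $2^{-j}\xi_j\le[L_j-Q_{j-1}]^++\eta_j\xi_j$, that is,
$$
Q_j\le\max\{Q_{j-1},L_j\}+\eta_j\xi_j .
$$
Also $\|[L_j-P]^+\|_1\le\eta_j$. Hence
$$
\|[Q_j-P]^+\|_1\le\|[Q_{j-1}-P]^+\|_1+2\eta_j .
$$
Summing over $j$ proves the lemma. ∎

### B. The Protocol

It suffices to treat the communication task. In the entanglement task, Alice samples her own outcome and then simulates sending Bob's conditional state. By sampling an eigenvector, she may assume that the state is a unit vector $\psi$. Bob refines his measurement into rank-one elements $v_bv_b^\dagger$ and merges outcomes at the end. Thus
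$$
P(b)=|\langle v_b,\psi\rangle|^2,\qquad\sum_b\|v_b\|^2=d .
$$

Put $\kappa=d$ if $\epsilon=0$. Define
$$
\tau_j=\frac{2^{-j}}{4\sqrt d},\qquad s_j=\frac{2^{-j}}{8\sqrt{d\kappa}} .
$$
The cubes of level $j$ are $o+s_j(z+[0,1)^{2d})$ for $z\in\mathbb Z^{2d}$. If $\kappa=d$, the offset $o$ is zero. Otherwise it is shared and uniform on $[0,s_1)^{2d}$. Let $\psi_j$ be the center of the level-$j$ cube containing $\psi$.

Alice chooses $j\ge1$ with probability $2^{-j}$. She sends $j$ in unary, followed by the index of her level-$j$ cube. The grids are nested, so Bob learns $\psi_1,\dots,\psi_j$. He computes
$$
L_i(b)=\Big(\big[\,|\langle v_b,\psi_i\rangle|-\tau_i\|v_b\|\,\big]^+\Big)^2,\qquad i\le j,
$$
and samples his output from the distribution $\xi_j$ of Lemma 2.

A cube that meets the unit sphere lies in the ball of radius $1.1$. The unit ball has volume $\pi^d/d!\le(\pi e/d)^d$. So the number of possible cubes of level $j$ is at most
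$$
\Big(\frac{1.21\,\pi e}{d\,s_j^2}\Big)^d\le\big(2^{2j+10}\kappa\big)^d .
$$
The mean of $j$ is $2$, so the cost is at most $d\log\kappa+14d+3$.

### C. Error Analysis

Define
$$
x_j(b)=\big[\,|\langle v_b,\psi_j-\psi\rangle|-\tau_j\|v_b\|\,\big]^+ .
$$
By the triangle inequality, $\sqrt{L_j(b)}$ is within $x_j(b)$ of the interval with endpoints $[\sqrt{P(b)}-2\tau_j\|v_b\|]^+$ and $\sqrt{P(b)}$. Let $\sqrt{L'_j(b)}$ be the nearest point of that interval. Then $L_j'\le P$. The Cauchy–Schwarz inequality gives
$$
\|P-L_j'\|_1\le4\tau_j\sum_b\|v_b\|\sqrt{P(b)}\le4\tau_j\sqrt d=2^{-j}
$$
and
$$
\eta_j\le\|x_j\|_2\,(2+\|x_j\|_2).
$$

Suppose that $\kappa=d$. Then $\|\psi_j-\psi\|\le s_j\sqrt{d/2}\le\tau_j$, so $x_j=0$ for all $j$. By Lemma 2, the protocol is exact.

Otherwise $\epsilon=2^{-\kappa}$, and $\psi_j-\psi$ is uniform on a centered cube of side $s_j$. For a unit vector $v$, Hoeffding's inequality applied to the real and imaginary parts gives
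$$
\mathbb P(|\langle v,\psi_j-\psi\rangle|>y)\le4e^{-y^2/s_j^2}.
$$
Since $\tau_j^2/s_j^2=4\kappa$, it follows that
$$
\mathbb E\|x_j\|_2^2\le d\int_0^\infty 2y\cdot4e^{-4\kappa-y^2/s_j^2}\,\mathrm dy=4ds_j^2e^{-4\kappa}\le\big(\tfrac14\,2^{-j}e^{-2\kappa}\big)^2 .
$$
Hence $\mathbb E\eta_j\le\frac342^{-j}e^{-2\kappa}$. By Lemma 2 and the convexity of the TV distance, the error is at most $\frac32e^{-2\kappa}\le\epsilon$. ∎

*Remark 4.* Suppose that Bob's measurement has at most $K$ outcomes. Use the grids with $\kappa=K$ and $o=0$, and do not refine the measurement. Let $L_j(b)$ be the infimum of $\langle z,M_bz\rangle$ over $z$ in Alice's cube. Then $L_j\le P$, and by convexity
$$
P(b)-L_j(b)\le2s_j\sqrt{2d}\,\|M_b\psi\|\le2s_j\sqrt{2d}\sqrt{P(b)} .
$$
These terms sum to at most $2s_j\sqrt{2dK}\le2^{-j}$. Lemma 2 with $L'_j=L_j$ gives an exact protocol of cost at most $d\log K+14d+3$.

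## Appendix B: Proof of Lemma 1

For a $C^k$ function $f$ on $\mathbb C=\mathbb R^2$, let $[f]_k$ be the supremum of the absolute values of its $k$th derivatives along unit directions. In particular, $[f]_0=\sup|f|$. For a distribution without a $C^k$ density, we interpret this quantity as $\infty$.

### A. Smoothness of Inner Products

We use the Babenko–Beckner inequality [17]. Let $\hat q(\xi)=\int q(y)e^{-2\pi i\xi\cdot y}\,\mathrm dy$ on $\mathbb R^{2m}$. For $2\le\nu<\infty$ and $1/\nu+1/\nu'=1$, the inequality states that
$$
\|\hat q\|_\nu\le\big(\nu'^{\,1/\nu'}/\nu^{1/\nu}\big)^{m}\,\|q\|_{\nu'} .
$$
We have $\nu'^{\,1/\nu'}\le e^{1/\nu}$. If $q$ is a probability density, then also $\|q\|_{\nu'}^\nu\le\|q\|_\infty$. Hence
$$
\|\hat q\|_\nu^\nu\le(e/\nu)^m\|q\|_\infty .\tag{5}
$$

**Lemma 3 (Smoothness).** *Let $X,Y$ be independent random vectors in $\mathbb C^m$ whose densities with respect to $\gamma_m$ are at most $\Lambda_1$ and $\Lambda_2$. Let $f_x$ denote the density of $\langle x,Y\rangle$. For every integer $0\le k\le m-3$,*
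$$
\mathbb E\,[f_X]_k\le(2\pi\sigma)^{k+2},\qquad\text{where}\quad\sigma^2=(\Lambda_1\Lambda_2)^{1/m}\,\frac{k+3}{m}.
$$

*Proof.* Let $p\le\Lambda_1\pi^{-m}$ and $q\le\Lambda_2\pi^{-m}$ be the Lebesgue densities of $X$ and $Y$. For $\theta\in\mathbb C$, we have $\operatorname{Re}(\bar\theta\langle x,y\rangle)=\operatorname{Re}\langle\theta x,y\rangle$. So the Fourier transform of the law of $\langle x,Y\rangle$ at $\theta$ is $\hat q(\theta x)$.

Take $\nu=2m/(k+3)\ge2$. A change of variables and (5) give
$$
\mathbb E|\hat q(\theta X)|^\nu\le\|p\|_\infty|\theta|^{-2m}\|\hat q\|_\nu^\nu\le\Lambda_1\Lambda_2\Big(\frac{e}{\pi^2\nu|\theta|^2}\Big)^m\le\Big(\frac\sigma{|\theta|}\Big)^{2m}.
$$
By Jensen's inequality, $\mathbb E|\hat q(\theta X)|\le\min\{1,(\sigma/|\theta|)^{k+3}\}$. Therefore
$$
\mathbb E\int_{\mathbb C}|\theta|^k\,|\hat q(\theta X)|\,\mathrm d\theta\le\frac{2\pi\sigma^{k+2}}{k+2}+2\pi\sigma^{k+2}\le3\pi\sigma^{k+2}.
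$$
Whenever the inner integral is finite, Fourier inversion shows that $f_X$ is $C^k$, with $[f_X]_k$ at most $(2\pi)^k$ times that integral. ∎

### B. Sublevel Sets

**Lemma 4.** *Let $k\ge1$, let $f\ge0$ be a $C^k$ function on $\mathbb C$, and let $\Delta$ be a closed disc of diameter $D$. Suppose that $f(u_0)\ge h>0$ for some $u_0\in\Delta$, and that $[f]_kD^k/k!\le h/2$. Then, for $0<\delta\le1$, the set*
$$
F=\big\{u\in\Delta:\ f(u)\le\tfrac h2(\delta/11)^k\big\}
$$
*has area at most $\pi\delta D^2$.*

*Proof.* Suppose that some line through $u_0$ meets $F$ in a set of length greater than $\delta D$. Choose greedily $k$ points of this set at mutual distances at least $\delta D/(2k)$. Call them $u_1,\dots,u_k$, in their order along the line.

Interpolate $f$ on the line at these points by a polynomial of degree at most $k-1$. The absolute values of the Lagrange coefficients at $u_0$ sum to at most
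$$
\sum_{i=1}^k\prod_{j\ne i}\frac{D}{|u_i-u_j|}\le\Big(\frac{2k}\delta\Big)^{k-1}\sum_{i=1}^k\frac1{(i-1)!\,(k-i)!}=\Big(\frac4\delta\Big)^{k-1}\frac{k^k}{k!}<\Big(\frac{11}\delta\Big)^k .
$$
The interpolation error at $u_0$ is at most $[f]_kD^k/k!\le h/2$. Thus $f(u_0)<h$, a contradiction.

So every line through $u_0$ meets $F$ in length at most $\delta D$. Integration in polar coordinates around $u_0$ completes the proof. ∎

### C. Completion of the Proof

Write $X=(X',X'')$ and $Y=(Y',Y'')$ according to $\mathbb C^d=\mathbb C^m\times\mathbb C^{m'}$. Then
$$
\langle X,Y\rangle=Z_1+Z_2,\qquad Z_1=\langle X',Y'\rangle,\qquad Z_2=\langle X'',Y''\rangle .
$$
Condition on $(X',Y'')$. Now $Z_1$ depends only on $Y'$ and $Z_2$ only on $X''$, so they are conditionally independent. Let $f$ and $g$ be their conditional densities.

*Step 1: Good values of $(X',Y'')$.* The density of $Y''$ with respect to $\gamma_{m'}$, evaluated at $Y''$, is below $1/16$ with probability at most $1/16$. Outside this event, the conditional density of $Y'$ with respect to $\gamma_m$ is at most $16\Lambda_2$. The vector $X'$ is independent of $Y$ and has density at most $\Lambda_1$. By Lemma 3 and Markov's inequality, with probability at least $7/8$,
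$$
[f]_k\le16(2\pi\sigma)^{k+2},\qquad\sigma^2=(16\Lambda)^{1/m}\,\frac{k+3}m\le\frac{8k\Lambda^{1/m}}m .\tag{6}
$$
Exchange the roles of $X$ and $Y$, and apply Lemma 3 in dimension $m'$ with no derivatives. This shows that, with probability at least $7/8$,
$$
\sup g\le M:=5000\,\Lambda^{1/m'}/m' .\tag{7}
$$
Finally, the first condition in (2) implies that, with probability at least $1/3$,
$$
\mathbb P\big(|Z_1+Z_2|\le t\ \big|\ X',Y''\big)\ge\tfrac14 .\tag{8}
$$
So (6)–(8) hold together with probability at least $1/12$. Fix such a value of $(X',Y'')$. All probabilities in the remaining steps are conditional on it.

*Step 2: Locating $Z_1$ and $Z_2$.* Let $\tilde Z_2$ be an independent copy of $Z_2$. By (8) and the Cauchy–Schwarz inequality, the events $|Z_1+Z_2|\le t$ and $|Z_1+\tilde Z_2|\le t$ occur together with probability at least $1/16$. When they do, $|Z_2-\tilde Z_2|\le2t$. Fixing a suitable value $\zeta$ of $\tilde Z_2$, we obtain
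$$
\mathbb P(|Z_1+\zeta|\le t)\ge\tfrac1{16},\qquad\mathbb P(|Z_2-\zeta|\le2t)\ge\tfrac1{16}.\tag{9}
$$
Let $\Delta$ be the disc with center $-\zeta$ and radius $3t$. By (9), it contains a point where $f\ge h:=1/(16\pi t^2)$.

*Step 3: The density $f$ is rarely small on $\Delta$.* By (2) and (6), $\sigma t\le\sqrt{8c}\,k$. Using $k!\ge(k/e)^k$, we get
$$
\frac{[f]_k(6t)^k}{k!}\le\frac{512\pi^2c\,k^2}{t^2}\big(12\pi e\sqrt{8c}\big)^k .
$$
If $c$ is a sufficiently small absolute constant, this is at most $h/2$ for every $k\ge1$. Apply Lemma 4 with $D=6t$ and
$$
\delta=\min\Big\{1,\frac1{32\cdot36\pi\,t^2M}\Big\}.
$$
The resulting set $F$ has area at most $1/(32M)$.

*Step 4: Convolution.* Let $|z|\le t$. By (9), $z-Z_2\in\Delta$ with probability at least $1/16$. By (7), $z-Z_2\in F$ with probability at most $1/32$. Hence the conditional density of $Z_1+Z_2$ at $z$ satisfies
$$
\mathbb E f(z-Z_2)\ge\frac1{32}\cdot\frac h2\Big(\frac\delta{11}\Big)^k .
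$$
Integrate over $|z|\le r$, and multiply by the probability $1/12$ from Step 1. Since $k\ge1$, the numerical factors can be absorbed by decreasing $c$. This proves (3). ∎

## Appendix C: Proof of the Converse Parts of Theorems 1 and 2

### A. Proof of $T(d,\epsilon)\ge J(d,\epsilon)-2\log d$

Let $U$ and $V$ be independent Haar unitaries. Bob measures in the columns of $V$, with outcome $B$.

- In the communication task, Alice's state is $Ue_1$, and we put $A=1$.
- In the entanglement task, the state is $d^{-1/2}\sum_ie_i\otimes e_i$. Alice measures in the columns of $\bar U$, with outcome $A$. The target probability of $(a,b)$ is $|\langle Ue_a,Ve_b\rangle|^2/d$.

Put $\Psi=Ue_A$ and $\Phi=Ve_B$. In both tasks, the target law of $(\Psi,\Phi)$ is $\mathsf B_d$. Under an $\epsilon$-simulation, its law is therefore within $\epsilon$ of $\mathsf B_d$.

We treat $N\ge1$ instances at once, with independent inputs $(U_i,V_i)$. Let $R$ be the shared randomness and $\Pi$ the transcript. Given $R$, each transcript specifies one condition on Alice's inputs and private randomness, and one on Bob's. Hence Alice's inputs and outputs are independent of Bob's given $(R,\Pi)$.

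With $W_i=(R,\Pi,A_i,B_i)$, the triple $(\Psi_i,W_i,\Phi_i)$ is thus feasible in (1). Given $W_i$, the vectors $\Psi_i$ and $\Phi_i$ are fixed columns of $U_i$ and $V_i$. By data processing and the independence of $U_i$ and $V_i$,
$$
J(d,\epsilon)\le I(U_i;W_i)+I(V_i;W_i)\le I(U_iV_i;W_i)\le I(U_iV_i;R\Pi)+2\log d .
$$
The instances are independent and the transcripts are prefix-free, so
$$
\sum_{i=1}^NI(U_iV_i;R\Pi)\le I(U^NV^N;\Pi|R)\le H(\Pi|R)\le\mathbb E|\Pi| .
$$
Hence the cost per instance is at least $J(d,\epsilon)-2\log d$.

### B. Reduction to Bounded Densities

It remains to bound $J(d,\epsilon)$ from below. Take a feasible triple $(\Psi,W,\Phi)$ in (1), with objective $J$. By enlarging $C$, we may assume that $d\ge10$. We may also assume that $J\le d\log d$, since otherwise both bounds hold.

Let $p_W$ and $q_W$ be the conditional densities of $\Psi$ and $\Phi$ with respect to $\mu$. Define
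$$
N_1=\big\lceil[\log p_W(\Psi)]^+\big\rceil,\qquad N_2=\big\lceil[\log q_W(\Phi)]^+\big\rceil,\qquad\tilde W=(W,N_1,N_2).
$$
Given $\tilde W$, the vectors $\Psi$ and $\Phi$ are still independent. Their densities are at most $\Lambda_1$ and $\Lambda_2$, where $\Lambda_i=2^{N_i}/P(N_i|W)\ge1$.

Since $-x\log x<1$ on $[0,1]$, we have $\mathbb EN_1\le\mathbb ED(P_{\Psi|W}\|\mu)+2$, and likewise for $N_2$. A nonnegative integer variable with mean $a$ has entropy at most $\log(1+a)+2$. So $\Lambda=\Lambda_1\Lambda_2$ satisfies
$$
\mathbb E\log\Lambda=\sum_{i=1}^2\big(\mathbb EN_i+H(N_i|W)\big)\le J+2\log(J+3)+8\le J+O(\log d).\tag{10}
$$

Let $G,G'\sim\gamma_d$ be independent of each other and of everything else. Put
$$
X=\|G\|\Psi,\qquad Y=\|G'\|\Phi,\qquad Z=\langle X,Y\rangle .
$$
Given $\tilde W$, the vectors $X$ and $Y$ are independent, and their densities with respect to $\gamma_d$ are at most $\Lambda_1$ and $\Lambda_2$.

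Suppose for the moment that $(\Psi,\Phi)\sim\mathsf B_d$. By (4), $\mathbb ES\le2/d$ and $\mathbb P(S\le s)\le d^2s^2/2$. Moreover, $\mathbb E\|G\|^2=d$ and $\mathbb E\|G\|^{-4}=1/((d-1)(d-2))$. For $d\ge10$, it follows that
$$
\mathbb E|Z|^2\le2d,\qquad\mathbb P(|Z|\le r)\le\frac{d^2r^4}{2(d-1)^2(d-2)^2}\le\frac{r^4}{d^2}.\tag{11}
$$
For a general feasible triple, the probability of each event differs from its value under $\mathsf B_d$ by at most $\epsilon$.

### C. The Exact Case

Let $\epsilon=0$. Given $\tilde W$, choose
$$
m'=3,\qquad m=d-3,\qquad k=d-6,\qquad t^2=2\,\mathbb E\big[|Z|^2\,\big|\,\tilde W\big].
$$
Then $0<t<\infty$ almost surely, and the first condition in (2) holds by Markov's inequality. By (11) and Fatou's lemma,
$$
\liminf_{j\to\infty}\ j^2\,\mathbb P\big(|Z|\le1/j\ \big|\ \tilde W\big)=0\quad\text{almost surely}.
$$
This is incompatible with (3). So the second condition in (2) fails almost surely, that is, $\Lambda>(ckm/t^2)^m$. Since $\mathbb Et^2\le4d$, Jensen's inequality gives
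$$
\mathbb E\log\Lambda\ge(d-3)\log\frac{c(d-6)(d-3)}{4d}\ge d\log d-O(d).
$$
Together with (10), this proves the converse part of Theorem 1. ∎

### D. The Approximate Case

By enlarging $C$, we may assume that $\kappa$ exceeds a large absolute constant. Recall that $\kappa\le d$ and $\epsilon\le2^{-\kappa}$. Put $\ell=\log\kappa$, and choose
$$
m'=\lceil d/\ell\rceil,\qquad m=d-m',\qquad k=\lfloor\kappa/\ell^3\rfloor,\qquad t^2=d\ell,\qquad r^2=d\,2^{-\kappa/2}.
$$
Then $m'\ge3$, $m\ge d/2$ and $1\le k\le m-3$. Let $\Lambda_0=(ckm/t^2)^m$, so that $1\le\Lambda_0\le\kappa^d$.

Call a value of $\tilde W$ *typical* if $\mathbb P(|Z|\le t\,|\,\tilde W)\ge\frac12$. By (11), $\mathbb P(|Z|>t)\le2/\ell+\epsilon\le3/\ell$. So $\tilde W$ is atypical with probability at most $6/\ell$.

If $\tilde W$ is typical and $\Lambda\le\Lambda_0$, then (2) holds. In that case $\Lambda^{1/m'}\le2^{\ell^2}$ and $m'/t^2\ge\ell^{-2}$, so Lemma 1 gives
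$$
\mathbb P\big(|Z|\le r\,\big|\,\tilde W\big)\ge\frac{2^{-\kappa/2}}\ell\big(c\,\ell^{-2}2^{-\ell^2}\big)^k\ge\frac{2^{-\kappa/2-2\kappa/\ell}}{\ell}.
$$
On the other hand, (11) gives $\mathbb P(|Z|\le r)\le2^{-\kappa}+\epsilon\le2^{1-\kappa}$. Therefore
$$
\mathbb P\big(\tilde W\text{ is typical and }\Lambda\le\Lambda_0\big)\le2\ell\,2^{-\kappa/2+2\kappa/\ell}\le\frac1\ell .
$$

Thus $\Lambda>\Lambda_0$ with probability at least $1-7/\ell$. Since $\Lambda\ge1$ always,
$$
\mathbb E\log\Lambda\ge\Big(1-\frac7\ell\Big)\Big(d-\frac d\ell-1\Big)\big(\ell-4\log\ell-O(1)\big)\ge d\ell-4d\log\ell-O(d).
$$
Together with (10), this proves the converse part of Theorem 2. ∎
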